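# Exact complexity bounds for topological dimension, and the structure of the metric tt-degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kihara characterized the topological dimension of a metric tt-degree by the compression bounds $(n+\varepsilon)r$. We determine all computable bounds that characterize dimension at most $n$. We also extend his universality theorem from dimensions $n>1$ to arc-like continua, realize every analytic quasi-order in dimension one, and show that the oracle in his isomorphism theorem cannot be taken hyperarithmetic. Finally, we prove that every noncomputable point tt-computes a noncomputable real. These results answer the four questions in his paper.

## 1. Known results and new results

Let $I=[0,1]$ and let $\mathbb H=I^\omega$, with the metric $\sup_i2^{-i}|x_i-y_i|$. Following McNicholl and Rute (see [Ki, §1.3]), for points of computable Polish spaces we write $y\le_{tt}x$ if $y=f(x)$ for a computable map $f$ with $\Pi^0_1$ domain. The set of tt-degrees of points of $X$ is $\mathcal D(X)$. Its relativization to an oracle $\alpha$ computing the presentation of $X$ is $\mathcal D^\alpha(X)$.

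The *dimension* $\dim x$ is the least topological dimension of a $\Pi^0_1$ set containing $x$. Put
$$\mathrm{Dim}_n=\{x\in\mathbb H:\dim x\le n\}.$$
By [Ki, §4.1], these are exactly the points of $\mathbb H$ that are tt-equivalent to a point of a computable compactum of dimension at most $n$.

A *compressor* is a partial computable injection $M$ from $\mathbb Q^m$ to binary strings, with decidable domain and range. For $y\in\mathbb R^m$ let
$$C_{M,r}(y)=\min\{|M(q)|:|q-y|<2^{-r}\}.$$
An *order* is a nondecreasing unbounded function $\omega\to\omega$. A *first-level Borel isomorphism* is a bijection that preserves $F_\sigma$ sets in both directions.

### Previous results

To my knowledge, the best previous results are those of Kihara [Ki].

* **(K1)** $\dim x\le n$ if and only if, for every $\varepsilon>0$, there are $y\equiv_{tt}x$ in $\mathbb R^{2n+1}$ and a compressor $M$ with $\limsup_r C_{M,r}(y)/r<n+\varepsilon$. This effectivizes theorems of Pontrjagin–Schnirelmann and Luukkainen [Lu].
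* **(K2)** For $n>1$, every countable upper semilattice embeds into the degree structures of $n$-dimensional computable continua, even inside any hyperimmune Turing degree. (The statement in [Ki, §5.3] reads $n>0$, but the introduction and the proof assume $n>1$.) For arc-like continua, five degree structures are listed.
* **(K3)** Polish spaces $X,Y$ satisfy $\mathcal D^\alpha(X)=\mathcal D^\alpha(Y)$ for some $\alpha$ if and only if $\omega\times X$ and $\omega\times Y$ are first-level Borel isomorphic.

Kihara asks four questions.

1. Can $\varepsilon$ be removed from (K1)?
2. Do computable arc-like continua have infinitely many degree structures?
3. Can first-level Borel isomorphic computable metric spaces have different degree structures?
4. Is there an $\mathbb R$-quasi-minimal degree, that is, a noncomputable $x$ such that every real $y\le_{tt}x$ is computable?

### New results

For $b:\omega\to\omega$, let $\mathcal K(b)$ be the set of $x\in\mathbb H$ for which there are $y\equiv_{tt}x$ in some $\mathbb R^m$ and a compressor $M$ with $C_{M,r}(y)\le b(r)$ for all large $r$.

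**Theorem 1.** *Let $n\ge0$ and let $b:\omega\to\omega$ be computable.*

*(a) $\mathrm{Dim}_n\subseteq\mathcal K(b)$ if and only if there is a computable order $h$ with $b(r)\ge nr+h(r)$ for all large $r$. In that case a single compressor on $\mathbb Q^{2n+1}$ and a single threshold for $r$ work for all $x\in \mathrm{Dim}_n$.*

*(b) $\mathcal K(b)\subseteq\mathrm{Dim}_n$ if and only if $\liminf_r\,(b(r)-(n+1)r)=-\infty$.*

Thus the error $\varepsilon r$ in (K1) can be replaced by any computable order, however slow, and by nothing smaller. This answers Question 1.

**Theorem 2.** *For every $n\ge1$ there are $n$-dimensional continua $X_A$ $(A\subseteq\omega)$, arc-like when $n=1$, such that $X_A$ is an $A$-computable compactum and, for every $\alpha\ge_TA\oplus B$,*
$$\mathcal D^\alpha(X_{A\cup B})=\mathcal D^\alpha(X_A)\cup\mathcal D^\alpha(X_B),\qquad \mathcal D^\alpha(X_A)\subseteq\mathcal D^\alpha(X_B)\iff A\subseteq B.$$
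*For computable $A,B$ and $\alpha=\emptyset$, this remains true when only points of a fixed hyperimmune Turing degree are considered. In particular, (K2) holds for arc-like continua.*

This answers Question 2. In dimension one we can also go far beyond countable semilattices.

**Theorem 3.** *(a) Every analytic quasi-order is Borel reducible to the relation "$\mathcal D^\alpha(X)\subseteq\mathcal D^\alpha(Y)$ for some $\alpha$" on one-dimensional continua. Every analytic equivalence relation is Borel reducible to first-level Borel isomorphism of one-dimensional continua.*

*(b) There are homeomorphic, computably compact, one-dimensional continua $X,Y$ such that $\mathcal D^\alpha(X)\not\subseteq\mathcal D^\alpha(Y)$ for every hyperarithmetic $\alpha$.*

Part (b) answers Question 3. The last theorem answers Question 4 negatively.

**Theorem 4.** *For every noncomputable point $x$ of a computable Polish space there is a noncomputable real $y\le_{tt}x$.*

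Miller [Mi] proved the corresponding statement for Turing reducibility. For tt-reducibility it was known for finite-dimensional, nontotal, and weakly 1-generic points [Ki, §4.1]. It is also shown there that $\mathbb R$ cannot be replaced by $2^\omega$.

## 2. Preliminaries

We use the following facts and their relativizations.

* **(F1)** $x\equiv_{tt}y$ if and only if some computable homeomorphism between $\Pi^0_1$ sets, with computable inverse, sends $x$ to $y$ [Ki, Lemma 2.1].
* **(F2)** Let $P$ be a $\Pi^0_1$ subset of a computable compactum. Inclusion of $P$ in a c.e. open set is semidecidable. Computable images of $P$ are $\Pi^0_1$, and computable injections on $P$ have computable inverses. If $P$ is a singleton, its point is computable. These are standard consequences of effective compactness.

A compact subset of a Hilbert cube is a computable compactum if it is $\Pi^0_1$ and has a computable dense sequence. This is equivalent to being computable in the Hausdorff metric.

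A point is *weakly 1-generic* if every $\Pi^0_1$ set containing it has nonempty interior. It is *1-generic* if it lies in the interior of every such set. Both properties hold on comeager sets.

From dimension theory [En, HW] we use:

* the countable closed sum theorem;
* an inverse limit of compacta of dimension at most $n$ has dimension at most $n$;
* the dimension of a compactum is the supremum of the dimensions of its components;
* Szpilrajn's theorem: a set of $(n+1)$-dimensional Hausdorff measure zero has dimension at most $n$.

## 3. Proof of Theorem 1

For a compressor $M$, the set $\{q:|M(q)|\le\ell\}$ has fewer than $2^{\ell+1}$ elements and can be computed from $\ell$. Hence
$$P(M,b,r_0)=\bigcap_{r\ge r_0}\ \bigcup_{|M(q)|\le b(r)}\overline B(q,2^{-r})$$
is a bounded $\Pi^0_1$ set. It contains every $y$ with $C_{M,r}(y)\le b(r)$ for all $r\ge r_0$. For each $r\ge r_0$, it is covered by $2^{b(r)+1}$ balls of radius $2^{-r}$.

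Conversely, let $S_1\subseteq S_2\subseteq\cdots$ be a computable sequence of finite subsets of $\mathbb Q^m$ with infinite decidable union. List the union in this order without repetition. Send the $k$-th point, $k\ge1$, to the binary expansion of $k$ with its leading $1$ deleted. This defines a compressor with
$$|M(q)|\le\log_2|S_r|\qquad(q\in S_r).\tag{1}$$

### Part (b)

If the lower limit is $-\infty$, then every $P(M,b,r_0)$ has $(n+1)$-dimensional Hausdorff measure zero. By Szpilrajn's theorem and (F1), $\mathcal K(b)\subseteq\mathrm{Dim}_n$.

Otherwise put $d=n+1$, and take $c\in\omega$ with $b(r)\ge dr-c$ for all $r$. Let $k=d+c$, and let $y\in[0,2^{-k})^d$ be weakly 1-generic in $\mathbb R^d$. Then $\dim y=d$. Apply (1) to $S_r=2^{-r}\mathbb Z^d\cap[0,2^{-k})^d$. Some point of $S_{r+d}$ is at distance less than $2^{-r}$ from $y$, so for large $r$
$$C_{M,r}(y)\le d(r+d-k)\le dr-c\le b(r).$$
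Thus $y$, viewed as a point of $\mathbb H$, lies in $\mathcal K(b)\setminus\mathrm{Dim}_n$.

### Part (a), sufficiency

We make quantitative the use of Menger compacta in [Lu, Ki]. Let $m=2n+1$. Choose a computable sequence $0=s_0<s_1<\cdots$, with gaps at least $2$, such that
$$s_j>m\quad\text{and}\quad h(s_j-m)\ge nm+2m(j+1)\qquad(j\ge1).\tag{2}$$

Call a binary array $(a_{i,k})_{i<m,\,k\in\omega}$ *admissible* if, in each block of columns $[s_j,s_{j+1})$, at most $n$ rows are nonconstant. The array represents the point $(\sum_ka_{i,k}2^{-k-1})_{i<m}$. Let $G\subseteq I^m$ be the set of points represented by admissible arrays.

**One compressor works on $G$.** Let $S_r$ consist of the points represented by admissible arrays whose rows are all constant from column $r-1$ on. These finite sets increase, and their union is infinite. The union is decidable, because a dyadic point has at most $2^m$ representing arrays, all with eventually constant rows.

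Let $J(r)=|\{j:s_j<r\}|$. In each block, label each row "all 0", "all 1" or "free", with at most $n$ free rows. Counting labels and free digits gives
$$|S_r|\le 3^{mJ(r)}2^{nr}.$$
Cutting an admissible array after $r$ columns and repeating the last column preserves admissibility. So each $y\in G$ is within $\sqrt m\,2^{-r}$ of $S_r$. By (1), one compressor $M$ satisfies
$$C_{M,r}(y)\le n(r+m)+2mJ(r+m)\qquad(y\in G).$$
For $r\ge s_1$, apply (2) to the largest $j$ with $s_j<r+m$. This gives $C_{M,r}(y)\le nr+h(r)$.

By (F1) and (F2), it remains to prove the following.

**Every $\Pi^0_1$ set $P\subseteq\mathbb H$ of dimension at most $n$ embeds computably in $G$.** In the computable Banach space $C(\mathbb H,\mathbb R^m)$ consider the sets
$$\{f:f(p)\ne f(p')\text{ whenever }p,p'\in P,\ d(p,p')\ge2^{-k}\}\quad\text{and}\quad\{f:f[P]\cap L=\emptyset\}.$$
Here $k\in\omega$, and $L$ ranges over the $n$-planes obtained by fixing $n+1$ coordinates at rational values. These sets are uniformly c.e. open by (F2). They are dense by the classical Menger–Nöbeling argument [En, §1.11] and Tietze's theorem.

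The effective Baire category theorem gives a computable $f$ in all of them. After a rational rescaling, $f$ embeds $P$ onto a $\Pi^0_1$ set $P'\subseteq I^m$ whose points have at most $n$ rational coordinates.

We construct partitions $\mathcal P_j$ of $I$ into $2^{s_j}$ closed rational intervals, starting with $\mathcal P_0=\{I\}$. Given $\mathcal P_j$, choose a rational $\varepsilon>0$, less than half the length of each interval, such that no point of $P'$ has $n+1$ coordinates at distance at most $\varepsilon$ from the set of midpoints. Such an $\varepsilon$ exists by compactness and can be found by (F2). Divide each interval $[u,v]$, with midpoint $c$, into

* $[u,c-\varepsilon]$,
* $2^{s_{j+1}-s_j}-2$ equal parts of $[c-\varepsilon,c+\varepsilon]$,
* $[c+\varepsilon,v]$.

The mesh at least halves at each step. So there is a computable increasing homeomorphism $\theta$ of $I$ that carries each $\mathcal P_j$ to the dyadic partition of level $s_j$.

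Let $p\in P'$. For each $i$, choose nested intervals of the partitions $\mathcal P_j$ containing $p_i$. They determine a binary expansion of $\theta(p_i)$. Its $j$-th block is constant whenever the chosen interval of $\mathcal P_{j+1}$ is the first or last part of its parent. By the choice of $\varepsilon$, this fails for at most $n$ indices $i$. Hence $(\theta(p_i))_{i<m}\in G$, as required.

### Part (a), necessity

Suppose $\mathrm{Dim}_n\subseteq\mathcal K(b)$. Embed the $n$-dimensional space $X=I^n\times2^\omega$ computably in $\mathbb H$, and let $x$ be 1-generic in $X$. Since $x\in\mathcal K(b)$, (F1) shows that some $\Pi^0_1$ subset of $X$ containing $x$ embeds computably in a set $P(M,b,r_0)\subseteq\mathbb R^m$. That subset has interior, so it contains a computable copy of $X$. We obtain a computable embedding
$$e:I^n\times2^\omega\to P(M,b,r_0).$$

Choose a Lipschitz map $\pi:\mathbb R^m\to\mathbb R^n$ with $\|\pi(e(u,t))-u\|_\infty<1/4$ for all $(u,t)$. For $v\in[1/4,3/4]^n$, Brouwer's theorem applied to $u\mapsto v+u-\pi(e(u,t))$ shows that $v\in\pi e[I^n\times\{t\}]$. By comparing volumes, there is $c\in\omega$, independent of $t$ and $r$, such that covering $e[I^n\times\{t\}]$ takes at least $2^{nr-c}$ balls of radius $2^{-r}$. For $n=0$ this is trivial.

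Given $k$, consider the $2^k$ disjoint compact sets $e[I^n\times\{\tau0^\omega\}]$ with $|\tau|=k$. We can compute $\nu(k)$ such that their mutual distances exceed $2^{1-\nu(k)}$, and we may take $\nu$ strictly increasing. For $r\ge\max(r_0,\nu(k))$, no ball of radius $2^{-r}$ meets two of them. Therefore
$$2^{b(r)+1}\ge2^{k+nr-c}.$$
So $b(r)\ge nr+h(r)$ for all large $r$, where
$$h(r)=\max\big(\{0\}\cup\{k-c-1:\nu(k)\le r\}\big)$$
is a computable order. ∎

Kihara phrases Question 1 in terms of two quantities. The first, $\dim_{\rm c.o.}y$, is the infimum of the Hausdorff dimensions of $\Pi^0_1$ sets containing $y$. The second is $\dim_P^{\rm Sch}y=\inf_M\limsup_rC_{M,r}(y)/r$.

**Corollary.** *For each $n$ there is a compressor $M$ such that every $x\in\mathbb H$ with $\dim x=n$ is tt-equivalent to some $y\in\mathbb R^{2n+1}$ with*
$$\dim_{\rm c.o.}y=\dim^{\rm Sch}_Py=\limsup_rC_{M,r}(y)/r=n.$$

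*Proof.* Apply Theorem 1(a) to $b(r)=nr+\lfloor\log_2(r+1)\rfloor$. Szpilrajn's theorem and the sets $P(\cdot,\cdot,\cdot)$ give the lower bounds $n=\dim y\le\dim_{\rm c.o.}y\le\dim_P^{\rm Sch}y$. ∎

The values of the two infima can also be extracted from Kihara's proof. The attainment by a single compressor and the exact error term are new.

## 4. Proof of Theorem 2

As in [CP] and [Ki], we use condensation of singularities. In dimension one, we choose the approximating rays so that the result stays arc-like.

### Building blocks

Fix $n\ge1$. We need uniformly $\Pi^0_1$, $n$-dimensional continua $K_i\subseteq\mathbb H$ and uniformly computable paths $\rho_i:[0,\infty)\to\mathbb H$ such that:

* $K_i$ has no cut point and does not embed in $K_j$ for $j\ne i$;
* the cluster set of $\rho_i$ at infinity is $K_i$;
* $d(\rho_i(s),K_i)\le2^{-m}$ whenever $s\ge m$.

For $n\ge2$, let $K_i$ be a rational polyhedron homeomorphic to $\Sigma_i\times(S^1)^{n-2}$, where $\Sigma_i$ is the closed orientable surface of genus $i$. These manifolds have different first Betti numbers. By invariance of domain, none embeds in another. Let $\rho_i$ be a polygonal path in $K_i$ that visits every rational point of $K_i$ at arbitrarily late times.

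For $n=1$, let $p$ be the $i$-th odd prime. Let $T:I\to I$ be the piecewise linear map with vertices $T(k/p)=k\bmod2$. It fixes $0$ and $1$. Put
$$K_i=\{z\in\mathbb H:z_j=T(z_{j+1})\text{ for all }j\}.$$
These are Knaster continua. They are indecomposable, so they have no cut points, and their proper nondegenerate subcontinua are arcs. By Watkins' theorem [Wa], distinct primes give nonhomeomorphic continua. Hence none embeds in another.

Let $\beta_m(u)$ be the point $z$ with $z_j=u$ for $j\ge m$ and $z_j=T(z_{j+1})$ for $j<m$. This is an arc from $\bar0=(0,0,\dots)$ to $\bar1=(1,1,\dots)$. For $u\in I$ define
$$\rho_i(m+u)=\begin{cases}\beta_m(u)&m\text{ even},\\ \beta_m(1-u)&m\text{ odd}.\end{cases}$$
The sets $\beta_m[I]$ and $K_i$ have the same projection to the coordinates $0,\dots,m$. This gives the required properties of $\rho_i$.

### Condensation

Enumerate $\mathbb Q\cap(0,1)$ computably and without repetition as $(q_k)$. Let $Y_i$ be the set of $(t,z^0,z^1,\dots)\in I\times\mathbb H^\omega$ such that, for every $k$,
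$$z^k=\rho_i(1/|t-q_k|)\ \text{ if }t\neq q_k,\qquad z^k\in K_i\ \text{ if }t=q_k.$$
Let $\pi:Y_i\to I$ be the first projection. The fiber over $q_k$ is a copy of $K_i$. The fiber over any other $t$ is a single point $t^*$, and $t\mapsto t^*$ is computable on those $t$.

**Lemma 5.**

1. *For every open interval $J\subseteq I$, the points $t^*$ with $t\in J$ irrational are dense in $\pi^{-1}[J]$.*
2. *$Y_i$ is an $n$-dimensional continuum and is a computable compactum, uniformly in $i$.*
3. *$K_j$ does not embed in $Y_i$ for $j\ne i$.*

*Proof.* (1) Over points other than the $q_k$, use continuity of $t\mapsto t^*$. Given a point over $q_k$, choose irrational $s_l\to\infty$ with $\rho_i(s_l)\to z^k$. Then $(q_k+1/s_l)^*$ converges to the given point, since the other coordinates are continuous at $q_k$.

(2) In the definition of $Y_i$, the second clause can be replaced by
$$|t-q_k|<1/m\ \Longrightarrow\ d(z^k,K_i)\le2^{-m}\qquad\text{for all }m\ge1.$$
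So $Y_i$ is $\Pi^0_1$, and (1) supplies a computable dense sequence. The compact space $Y_i$ maps onto $I$ with connected fibers, so it is connected.

Let $Y_i^N$ be its projection to the coordinates $t,z^0,\dots,z^N$. This is a union of finitely many copies of $K_i$ and countably many arcs, so it has dimension $n$. Since $Y_i$ is the inverse limit of the $Y_i^N$ and contains $K_i$, it has dimension $n$.

(3) If a subcontinuum has nondegenerate projection, then $t^*$ is a cut point of it for each irrational $t$ interior to that projection. So a copy of $K_j$ must lie in one fiber, which is impossible. ∎

Put $A^+=\{0\}\cup\{i+1:i\in A\}$. Start with the segment $I\times\{0\}\subseteq I\times\mathbb H^\omega$. For each $i\in A^+$, replace its part over $[2^{-i-2},2^{-i-1}]$ by the image of $Y_i$ under
$$(t,z)\mapsto\big(2^{-i-2}(1+t),\ 2^{-i}t(1-t)z\big).$$
This map is injective because the fibers over $0$ and $1$ are singletons. Call the result $X_A$. The inserted pieces shrink effectively, so $X_A$ is an $A$-computable compactum. It is an $n$-dimensional continuum, and for $\alpha\ge_TA$,
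$$\mathcal D^\alpha(X_A)=\mathcal D^\alpha(I)\cup\bigcup_{i\in A^+}\mathcal D^\alpha(Y_i).\tag{3}$$

### Degrees

Equation (3) gives the formula for unions, and the inclusion when $A\subseteq B$.

Suppose $i\in A^+\setminus B^+$. Let $t$ be weakly 1-generic relative to $\alpha$, and consider $t^*\in Y_i$. If its degree belonged to $\mathcal D^\alpha(X_B)$, then by (3) and (F1) some $\Pi^0_1(\alpha)$ set $P\subseteq Y_i$ containing $t^*$ would embed in $I$ or in some $Y_j$ with $j\ne i$.

The set $\pi[P]$ is $\Pi^0_1(\alpha)$ and contains $t$, so it contains an open interval $J$. By Lemma 5(1), $P\supseteq\pi^{-1}[J]$. Thus $P$ contains a copy of $K_i$. But $K_i$ embeds in neither $I$ nor $Y_j$, a contradiction.

We have $t^*\equiv_Tt$, and by Kurtz's theorem every hyperimmune degree contains a weakly 1-generic real [DH, §2.24]. This proves the version restricted to a hyperimmune degree.

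A countable upper semilattice embeds in a countable Boolean algebra of sets by $s\mapsto\{u:s\not\le u\}$. That algebra embeds in the countable atomless Boolean algebra, which is realized by the periodic subsets of $\omega$. Composing with $A\mapsto\mathcal D(X_A)$, or with its restricted version, gives the embedding in (K2).

### Arc-likeness for $n=1$

An *$\varepsilon$-map* is a continuous map whose fibers have diameter less than $\varepsilon$. Call a continuum with marked points $a,b$ a *string* if, for every $\varepsilon>0$, it has an $\varepsilon$-map to $I$ sending $a$ to $0$ and $b$ to $1$. Strings are arc-like. We use two observations.

* If finitely many continua are joined end to end at their marked points, such $\varepsilon$-maps concatenate to a $2\varepsilon$-map. In particular, finite concatenations of strings are strings.
* By compactness, a marked continuum is a string if, for every $\varepsilon$, it has an $\varepsilon$-map to a string that preserves the marked points.

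Flattening all but finitely many pieces of $X_A$ onto the first coordinate is a map with small fibers. So it suffices to show that $Y_i$, marked at $0^*$ and $1^*$, is a string. For this it suffices to treat $Y_i^N$. That space is a finite concatenation of spaces homeomorphic to
$$L=\{(t,\rho_i(1/|t-q|)):t\in[a,b],\ t\ne q\}\cup(\{q\}\times K_i),\qquad a<q<b.$$

Let $m$ be large and even. The part of $L$ over $[q-1/m,\ q+1/(m+1)]$ has end points with second coordinates $\rho_i(m)=\bar0$ and $\rho_i(m+1)=\bar1$. On this part, $z_m$ determines $z_0,\dots,z_m$. So $(t,z)\mapsto z_m$ has fibers of diameter at most $2/m$, and it sends the end points to $0$ and $1$. The rest of $L$ consists of two arcs. By the first observation, $L$ is a string. ∎

## 5. Proof of Theorem 3

We convert embeddability of dendrites into inclusion of degree structures, using a self-similar construction.

Let $E=(\mathbb H\times I)^\omega$, with the metric $\sup_k2^{-k}d(z_k,z_k')$, where $\mathbb H\times I$ has the maximum metric. For $y\in\mathbb H$ put $\hat y=((y,0),0,0,\dots)$.

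Let $K\subseteq\mathbb H$ be a nondegenerate dendrite, and let $(d_m)$ be a dense sequence of distinct points of $K$. Define similarities of ratio $2^{-m-1}$ by
$$S_m(z)=\big((d_m,2^{-m}),\ 2^{-m}z_0,\ 2^{-m}z_1,\dots\big).$$
For $\sigma\in\omega^{<\omega}$ let $S_\sigma$ be the corresponding composition. Let $J_m$ be the segment from $\hat d_m$ to $S_m(\hat d_0)$. Both $S_m[E]$ and $J_m$ lie within $2^{-m}$ of $\hat d_m$.

There are unique nonempty compact sets $Z,W$ with
$$Z=\hat K\cup\bigcup_mS_m[Z],\qquad W=\hat K\cup\bigcup_mJ_m\cup\bigcup_mS_m[W],\tag{4}$$
because the right sides define contractions of ratio $1/2$ in the Hausdorff metric. Iterating from $\hat K$ shows that $Z$ and $W$ are computable uniformly from $K$ and $(d_m)$. It also shows that $W$ is a limit of continua, hence a continuum.

The sets $S_m[Z]$ are disjoint from each other and from $\hat K$, and they are clopen in $Z$. Unfolding (4) gives the following.

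* The components of $Z$ are the sets $S_\sigma[\hat K]$ and the singletons $\bigcap_kS_{f\restriction k}[Z]$ for $f\in\omega^\omega$.
* Every nonempty open subset of $Z$ contains some $S_\sigma[Z]$, because every tail of $(d_m)$ is dense in $K$.
* $W=Z\cup\bigcup_{\sigma,m}S_\sigma[J_m]$.

In particular $\dim Z=\dim W=1$. Below, primes denote the objects built from a second dendrite $K'$.

**Lemma 6.**

1. *If $K$ embeds in $K'$, then $\mathcal D^\alpha(W)\subseteq\mathcal D^\alpha(W')$ for all $\alpha$ in some Turing cone.*
2. *Suppose $\alpha$ computes $K$, $K'$, their dense sequences, and an arc in $K'$. If $\mathcal D^\alpha(W)\subseteq\mathcal D^\alpha(W')$, then there is an $\alpha$-computable embedding of $K$ in $K'$.*
3. *$W$ is first-level Borel isomorphic to $\omega\times W$.*
4. *If a homeomorphism $K\to K'$ maps $\{d_m\}$ onto $\{d'_m\}$ and $d_0$ to $d'_0$, then $W$ and $W'$ are homeomorphic.*

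*Proof.* (1) Let $g:K\to K'$ be an embedding. Choose an injection $\mu:\omega\to\omega$ with $d(d'_{\mu(m)},g(d_m))<2^{-m}$. Start with a constant map $g_0:Z\to Z'$ and define
$$g_{k+1}(\hat y)=\widehat{g(y)},\qquad g_{k+1}(S_mz)=S'_{\mu(m)}(g_k(z)).\tag{5}$$
Each $g_k$ is continuous. At points of $\hat K$ this follows from the choice of $\mu$ and from $\mu(m)\to\infty$.

The distance between successive maps at least halves, so the maps converge uniformly. The limit is a fixed point of (5). It therefore sends distinct components into distinct components and is injective on each. Thus $Z$ embeds in $Z'$.

Each arc $S_\sigma[J_m]$ also embeds in $W'$. Take any $\alpha$ that computes the presentations and these countably many embeddings, and apply (F1) and (F2).

(2) Since $K'$ contains an $\alpha$-computable arc, $\mathcal D^\alpha(W')=\mathcal D^\alpha(Z')$. By (F1), $Z$ is covered by countably many $\Pi^0_1(\alpha)$ sets, each embedding $\alpha$-computably in $Z'$. By Baire's theorem one of them has interior in $Z$, so it contains some $S_\sigma[\hat K]$. The image of this nondegenerate continuum lies in a component $S'_\tau[\hat K']$. Composing with $S_\sigma$ and $(S'_\tau)^{-1}$ gives the embedding.

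(3) Because the $d_m$ are distinct, (4) partitions $W$ into $\hat K$, the segments $J_m$ without their end points, and the sets $S_m[W]$. Apply this partition once more to each $S_m[W]$. Then $W$ is partitioned into countably infinitely many copies of each of $K$, $(0,1)$ and $W$. The same is true of $\omega\times W$.

Match the pieces by homeomorphisms. All pieces are $\sigma$-compact, so the resulting bijection preserves $\sigma$-compact sets in both directions. In these two spaces, the $\sigma$-compact sets are exactly the $F_\sigma$ sets.

(4) Let $g$ be the homeomorphism, and define a permutation $\mu$ by $g(d_m)=d'_{\mu(m)}$. Use (5) on $W$, starting from the constant $\hat d'_0$, and in addition map $J_m$ affinely onto $J'_{\mu(m)}$. The definitions agree at the end points of the segments, because $g_k(\hat d_0)=\hat d_0'$ for all $k$. The limit is continuous as before, and the same construction for $g^{-1}$ gives its inverse. ∎

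### Part (a)

Marcone and Rosendal [MR] proved that every analytic quasi-order is Borel reducible to embeddability of dendrites. We may assume the dendrites are nondegenerate, by first adding a new least element to the quasi-order.

The Kuratowski–Ryll-Nardzewski theorem lets us choose $(d_m)$ as a Borel function of $K$. So $K\mapsto W$ is Borel. Inclusion of degree structures persists when the oracle is increased. Hence Lemma 6(1) and (2) give
$$K\text{ embeds in }K'\iff\exists\alpha\ \ \mathcal D^\alpha(W)\subseteq\mathcal D^\alpha(W').$$
This proves the first assertion.

By Lemma 6(3) and (K3), $W$ and $W'$ are first-level Borel isomorphic exactly when each of $K,K'$ embeds in the other. An analytic equivalence relation is a symmetric analytic quasi-order, so the second assertion follows.

### Part (b)

By Harrison [Ha], there is a computable linear order $L_0$ of type $\omega_1^{CK}(1+\eta)$ with no hyperarithmetic infinite descending sequence. Let $L_1$ be the ordered sum of copies of $L_0$ indexed by $\mathbb Q\cap[0,1)$. Since $(1+\eta)(1+\eta)=1+\eta$, we have $L_1\cong L_0$. The order $L_1$ has both a computable ascending sequence and a computable descending sequence.

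For $L\in\{L_0,L_1\}$, presented with domain $\omega$, fix a computable isomorphism $\iota$ from the lexicographic order $L\times\mathbb Q$ onto $\mathbb Q\cap(0,1)$. Define the comb
$$K_L=(I\times\{0\})\cup\bigcup_{l\in\omega}\{\iota(l,0)\}\times[0,2^{-l}].$$
It is a dendrite and a computable compactum. Let $(d_m)$ list its rational points computably, starting with the origin, and let $W_L$ be the resulting continuum.

An isomorphism $L_1\to L_0$ induces an order automorphism of $\mathbb Q\cap(0,1)$ that matches the feet of the teeth. Extend it continuously to the base and linearly to the teeth. The resulting homeomorphism of combs fixes the origin and matches the rational points. By Lemma 6(4), $W_{L_1}$ and $W_{L_0}$ are homeomorphic.

Suppose $\mathcal D^\alpha(W_{L_1})\subseteq\mathcal D^\alpha(W_{L_0})$. Lemma 6(2) gives an $\alpha$-computable embedding $K_{L_1}\to K_{L_0}$. It sends feet to feet, since these are the branch points. It preserves betweenness of feet, since two points of a dendrite are joined by a unique arc. So it induces a strictly monotone map $L_1\to L_0$.

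This map is computable from $\alpha'$, which decides equality of $\alpha$-computable points. Whether the map increases or decreases, $\alpha'$ computes a descending sequence in $L_0$. Hence $\alpha$ is not hyperarithmetic. ∎

## 6. Proof of Theorem 4

Call $x\in\mathbb H$ *trivial* if every real $y\le_{tt}x$ is computable. The main step is the following.

**Proposition 7.** *There is a total computable $F:\mathbb H\to\mathbb R^6$ such that, for every trivial $x$, the component of $x$ in $F^{-1}(F(x))$ is $\{x\}$.*

We use the theorem of Orevkov and Baigger [Or, Ba]: some total computable self-map of a square has no computable fixed point. Kihara [Ki2] used Orevkov's idea to lower dimension in reverse mathematics. The maps obtained there need not be defined on a $\Pi^0_1$ set, so they do not give tt-reductions. The aim of making fiber components trivial at prescribed points resembles Levin's Lelek maps [Le].

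In this section norms are sup norms. For $0<t\le1$, call a real *$t$-coarse* if it lies in $2^{-k}\mathbb Z$ for some $k\ge0$ with $2^{-k}\ge t$. A $t$-coarse real is $t'$-coarse for all $t'\le t$. Distinct $t$-coarse reals differ by at least $t$.

**Lemma 8.** *There are computable maps $\varphi:\mathbb R^3\to\mathbb R^3$ and $\delta:\mathbb R^3\to I$ such that:*

* *$\|\varphi(v)-v\|\le2$ for all $v$;*
* *$\delta(v)>0$ for every computable $v$;*
* *if $\delta(v)>0$, some coordinate of $\varphi(v)$ is $\delta(v)$-coarse.*

*Proof.* **Step 1: avoiding a lattice.** Let $g$ be an Orevkov–Baigger map of $[-\frac18,\frac18]^2$. Extend it to $\mathbb R^2$ by first truncating the coordinates to this square. Put $\theta(p)=\max(0,\min(1,2-4\|p\|))$ and
$$\psi(p)=p-\sum_{a\in\mathbb Z^2}\theta(p-a)\,g(p-a).$$
At most one summand is nonzero, so $\|\psi(p)-p\|\le\frac18$. If $\psi(p)=a\in\mathbb Z^2$, then $\|p-a\|\le\frac18$, and therefore $g(p-a)=p-a$. Hence $\psi$ sends no computable point into $\mathbb Z^2$.

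**Step 2: avoiding a product of Cantor sets.** Let
$$D=\mathbb Z+\Big\{\sum_{j\ge1}e_j16^{-j}:e_j\in\{0,1\}\Big\},\qquad\ell(v)=v_1+2v_2+4v_3.$$
For $v\in D^3$, the fractional part of $\ell(v)$ has hexadecimal digits $e_{1,j}+2e_{2,j}+4e_{3,j}\le7$. These determine the fractional parts of $v_1,v_2,v_3$. Decode the first two, and interpolate linearly across the gaps of $\ell[D^3]$. This gives a computable $\gamma:\mathbb R\to\mathbb R^2$ with
$$(v_1,v_2)-\gamma(\ell(v))\in\mathbb Z^2\qquad(v\in D^3).\tag{6}$$

For arbitrary $v\in\mathbb R^3$, define $v'$ by
$$(v_1',v_2')=\gamma(\ell(v))+\psi\big((v_1,v_2)-\gamma(\ell(v))\big),\qquad\ell(v')=\ell(v).$$
The map $v\mapsto v'$ is computable, and $\|v'-v\|\le\frac18$. If $v'\in D^3$, then (6) applied to $v'$ shows that $\psi$ sends $(v_1,v_2)-\gamma(\ell(v))$ into $\mathbb Z^2$. By Step 1, $v'\notin D^3$ whenever $v$ is computable.

**Step 3: collapsing the gaps.** Let $\kappa:\mathbb R\to\mathbb R$ be the computable Cantor function with
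$$\kappa\Big(a+\sum_je_j16^{-j}\Big)=a+\sum_je_j2^{-j}\qquad(a\in\mathbb Z),$$
constant on each gap of $D$. Then $|\kappa(u)-u|\le1$. A gap of level $k\ge0$ has length less than $16^{-k}$, and the value of $\kappa$ on it lies in $2^{-k}\mathbb Z$. So $\kappa(u)$ is $d(u,D)$-coarse for $u\notin D$. Put
$$\varphi(v)=(\kappa(v'_1),\kappa(v'_2),\kappa(v'_3)),\qquad\delta(v)=\max_id(v_i',D).$$
These maps have the three required properties. ∎

We need the same statement at a continuously varying scale.

**Lemma 9.** *There are computable maps $\Phi:\mathbb R^6\times I\to\mathbb R^6$ and $\Delta:\mathbb R^6\times I\to I$ such that:*

1. *$\|\Phi(v,\lambda)-v\|\le2\lambda$ and $\Delta(v,\lambda)\le\lambda$;*
2. *$\Delta(v,\lambda)>0$ if $v,\lambda$ are computable and $\lambda>0$;*
3. *if $\Delta(v,\lambda)>0$, some coordinate of $\Phi(v,\lambda)$ is $\Delta(v,\lambda)$-coarse.*

*Proof.* For $i=0,1$, let $a_i(\lambda)=2^{-k-1}$ on each interval $[2^{-k-1},2^{-k}]$ with $k\ge0$ and $k\equiv i\pmod2$. Put $a_1=1/4$ on $[1/2,1]$, interpolate linearly on the remaining intervals, and put $a_i(0)=0$. For $\lambda>0$ we have $0<a_i(\lambda)\le\lambda$, and at least one of $a_0(\lambda),a_1(\lambda)$ is a power of two.

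Write $v=(v^0,v^1)\in\mathbb R^3\times\mathbb R^3$ and $a_i=a_i(\lambda)$. For $\lambda>0$ put
$$\Phi(v,\lambda)=\big(a_0\varphi(v^0/a_0),\ a_1\varphi(v^1/a_1)\big),\qquad\Delta(v,\lambda)=\min_ia_i\,\delta(v^i/a_i).$$
Put $\Phi(v,0)=v$ and $\Delta(v,0)=0$.

Properties (1) and (2) follow from Lemma 8. The bounds in (1) give computability up to and including $\lambda=0$. For (3), use an index $i$ for which $a_i$ is a power of two. ∎

### Proof of Proposition 7

Fix a nonempty $\Pi^0_1$ set $C\subseteq I$ without computable points, and a computable $w:\mathbb R\to I$ whose zero set is $C$. Let $(w_j)$ computably list the functions
$$x\mapsto w\Big(\frac{x_i-p}{q-p}\Big)$$
on $\mathbb H$, for $i\in\omega$ and rationals $p<q$. Each $w_j$ is positive at every trivial point. Every nondegenerate connected subset of $\mathbb H$ contains a zero of some $w_j$, because one of its coordinate projections contains an interval.

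Define functions on $\mathbb H$ by $F_0=0$, $\lambda_0=1$ and
$$G_j=\Phi(F_j,\lambda_j),\qquad \varepsilon_j=\min\{\Delta(F_j,\lambda_j)^2,\ w_j\},$$
$$F_{j+1}=G_j+\varepsilon_j\cdot(1,\dots,1),\qquad \lambda_{j+1}=\varepsilon_j/12.$$
All of these are total and uniformly computable. Pointwise we have $\varepsilon_j\le\lambda_j$, so $\lambda_{j+1}\le\lambda_j/12$ and $\|F_{j+1}-F_j\|\le3\lambda_j$. Hence $F=\lim_jF_j$ is computable, and
$$\|F-F_{j+1}\|\le\tfrac{36}{11}\lambda_{j+1}\le\varepsilon_j/2.$$
Consequently, at every point of $\mathbb H$,
$$\text{each coordinate of }F-G_j\text{ lies in }[\varepsilon_j/2,\ 3\varepsilon_j/2].\tag{7}$$

Let $x$ be trivial. Then each $F_j(x)$ and each $\lambda_j(x)$ is computable. By Lemma 9(2) and induction, $\varepsilon_j(x)>0$ for all $j$.

Suppose $F$ has a constant value $c$ on a nondegenerate connected set $N\ni x$. Choose $j$ such that $w_j$, and hence $\varepsilon_j$, has a zero in $N$. By connectedness, $\varepsilon_j$ takes every value in $[0,\varepsilon_j(x)]$ on $N$.

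Fix $t$ with $0<t<\min\{\varepsilon_j(x),96^{-2}\}$. For $k=0,\dots,6$ choose $x^k\in N$ with $\varepsilon_j(x^k)=t_k:=4^{-k}t$. At $x^k$ we have
$$\Delta(F_j,\lambda_j)\ge\sqrt{t_k}\ge\sqrt t/64.$$
By Lemma 9(3), some coordinate $u_k$ of $G_j(x^k)$, say the one with index $i_k$, is $(\sqrt t/64)$-coarse. By (7),
$$c_{i_k}-u_k\in[t_k/2,\ 3t_k/2].$$

There are seven values of $k$ and six coordinates, so $i_k=i_l$ for some $k\ne l$. The displayed intervals are pairwise disjoint, so $u_k\ne u_l$. Therefore
$$\sqrt t/64\le|u_k-u_l|\le3t/2.$$
This contradicts $t<96^{-2}$. ∎

### Proof of Theorem 4

Let $(a_i)$ be the dense sequence of the given space. The total computable map $x\mapsto(\min\{1,d(x,a_i)\})_i$ takes values in $\mathbb H$, and $x$ is computable from its image. So it suffices to show that every trivial $x\in\mathbb H$ is computable.

Since $F(x)$ is computable, $P=F^{-1}(F(x))$ is $\Pi^0_1$. By (F2), we can enumerate all pairs $(U_k,V_k)$ of finite unions of rational open boxes that have disjoint closures and satisfy $P\subseteq U_k\cup V_k$. By compactness, every partition of $P$ into two clopen sets is induced by such a pair.

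Define a computable map $H:P\to2^\omega$ by setting $H(p)(k)=0$ if and only if $p\in U_k$. Its fibers are the quasi-components of $P$. These are the components of $P$, because $P$ is compact.

The real $\sum_k2H(x)(k)3^{-k-1}$ is tt-reducible to $x$, so it is computable. Hence $H(x)$ is computable, and $H^{-1}(H(x))$ is $\Pi^0_1$. By Proposition 7 this set is $\{x\}$. By (F2), $x$ is computable. ∎
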